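\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem*{problem*}{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qee}{\hfill$\circ$}

\title{Entropy-conjugacy is an equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1973, Bowen called two dynamical systems entropy-conjugate if they become topologically conjugate once sets of less than full entropy are discarded. Whether this relation is transitive was left open. We prove that it is, for all continuous maps of compact metric spaces, by finding the sharp bound on how much such a conjugacy can change the entropy of a subset. We also prove that every entropy-conjugacy between Anosov diffeomorphisms with one-dimensional stable bundles extends to a topological conjugacy.
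\end{abstract}

\section{Introduction}

Two dynamical systems with the same entropy are rarely topologically conjugate, but they often become so after a small set of points is thrown away. The codings of Adler and Weiss between automorphisms of the $2$-torus \cite{AdWe70} are of this kind. So are the finitary isomorphisms of Keane and Smorodinsky between Bernoulli shifts \cite{KeSm79}, and the almost topological conjugacies of Adler and Marcus between mixing subshifts of finite type (SFTs) \cite{AdMa79}. In these theorems ``small'' means of measure zero. At the other extreme, Hochman \cite{Ho13} asked whether for mixing SFTs it is enough to throw away the periodic points. Salo \cite{Sa21} showed that it is not: a conjugacy between the remaining sets always extends to the compact systems.

An intermediate notion comes from the paper \cite{Bo73} in which Bowen defined the entropy $h(Z)$ of an arbitrary subset $Z$ of a compact system, by analogy with Hausdorff dimension. He called $X$ and $Y$ \emph{entropy-conjugate} if there is a topological conjugacy $\phi : X' \to Y'$ between invariant Borel subsets such that
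\[ h(X \setminus X') < h(X) \quad\text{and}\quad h(Y \setminus Y') < h(Y). \]
He proved that entropy-conjugate systems have equal entropy, and conjectured the converse for mixing SFTs. Boyle, Buzzi and McGoff \cite{BoBuMc15} proved that the mixing SFTs of a given entropy can be split into finitely many families, in each of which any two systems are entropy-conjugate.

A more basic point about the definition was left unsettled. Bowen doubted that he had defined an equivalence relation, and forty years later the following was recorded as unknown in \cite[Section~1]{BoBuMc15}.

\begin{problem*}
Is entropy-conjugacy transitive?
\end{problem*}

The difficulty is easy to locate. Given entropy-conjugacies $\phi : X' \to Y'$ and $\psi : Y'' \to Z'$, their composition is undefined on $\phi^{-1}(Y' \setminus Y'')$, and one needs this set to be small in $X$. If smallness is defined through invariant measures, as in Buzzi's variant of the notion \cite{Bu97}, there is nothing to prove. Bowen's entropy, however, is measured with the metric of the surrounding compact space, and $\phi$ need not be uniformly continuous. It really can change the entropy of a subset (Example~\ref{ex:Sharp}). The usual inequalities for factor maps \cite{Bo71,OpZh11} bound the entropy of a preimage by a sum of two entropies. When $h(X)$ is finite this is not enough, since two numbers below $h(X)$ can add up to more than $h(X)$.

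The answer is nevertheless positive. (The definition has content only for systems of positive entropy.)

\begin{theorem}
\label{thm:Main}
Entropy-conjugacy is an equivalence relation on continuous maps of compact metric spaces with positive, possibly infinite, topological entropy. More precisely, the composition of two entropy-conjugacies, on its natural domain, is an entropy-conjugacy.
\end{theorem}

In finite entropy the reason is that codimensions multiply: for every $E \subset Y'$ we show that
\[ 1 - \frac{h(\phi^{-1}(E))}{h(X)} \;\geq\; \Big(1 - \frac{h(E)}{h(X)}\Big)\Big(1 - \frac{h(X \setminus X')}{h(X)}\Big). \]

The idea that drives the proof is taken from \cite{Sa21}. Salo replaces $\phi$ by the closure of its graph, which is a compact system. He observes that no new pair in this closure can have a coordinate in $X'$ or $Y'$, so whatever dynamics the closure has gained must fit inside the discarded sets. In his setting this forces the fibers over periodic points to be finite. In ours it bounds the entropy of the invariant measures on the new part. We turn that bound into a statement about individual orbits by a conditional version of the counting argument behind \cite[Theorem~2]{Bo73}.

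Since there are equivalence classes, one can ask what they are. We answer this for the systems of Adler and Weiss, where the conclusion of Salo's theorem turns out to hold with any set of less than full entropy in place of the periodic points.

\begin{theorem}
\label{thm:Anosov}
Let $f$ and $g$ be Anosov diffeomorphisms of closed connected manifolds, both with one-dimensional stable bundle. Then each entropy-conjugacy between $f$ and $g$ extends, in exactly one way, to a topological conjugacy. In particular, two Anosov diffeomorphisms of $\T^2$ are entropy-conjugate if and only if they are topologically conjugate.
\end{theorem}

Theorem~\ref{thm:Main} is deduced from a quantitative statement in Section~\ref{sec:General}, and Theorem~\ref{thm:Anosov} is proved in Section~\ref{sec:Anosov}. In Section~\ref{sec:Examples} we show that the inequality above is sharp and that it needs continuity of $\phi$. We also show that Bowen's doubt had some basis: if the entropy of the discarded sets is required to be at most a fixed constant, the relation is \emph{not} transitive. We end with some questions in Section~\ref{sec:Open}.

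\section{Definitions}

A \emph{system} is a compact metric space $X$ with a continuous map $f : X \to X$. (Bowen defines entropy-conjugacy for homeomorphisms, but invertibility plays no role in Section~\ref{sec:General}.) A set $X' \subset X$ is \emph{invariant} if $f(X') \subset X'$. A \emph{conjugacy} between invariant subsets of systems $(X,f)$ and $(Y,g)$ is a homeomorphism $\phi : X' \to Y'$, for the subspace topologies, with $\phi \circ f = g \circ \phi$.

A set $D \subset X$ is \emph{$(n,\eps)$-small} if $f^i(D)$ has diameter at most $\eps$ for all $0 \leq i < n$. For $Z \subset X$, let $h(Z,\eps)$ be the infimum of those $s \geq 0$ with the following property: for every $N$ there is a countable cover of $Z$ by sets $D_i$, where $D_i$ is $(n_i,\eps)$-small with $n_i \geq N$, such that $\sum_i \exp(-sn_i) \leq 1$. The \emph{entropy} of $Z$ is $h(Z) = \sup_{\eps > 0} h(Z,\eps)$. This is the usual metric form of Bowen's definition, see \cite{Pe97}. Note that it refers only to forward time.

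The functions $h(\cdot,\eps)$ and $h$ are monotone, and their value on a countable union is the supremum of their values on the pieces. The number $h(X)$ is the topological entropy of $f$. Conjugacies of \emph{compact} systems preserve $h$, and so does $f$ when it is a homeomorphism. For these facts see \cite[Propositions~1 and~2]{Bo73}. We also use \cite[Theorem~1]{Bo73}: if $\mu$ is an $f$-invariant Borel probability measure, then
\begin{equation}
\label{eq:Bowen}
\mu(Z) = 1 \implies h_\mu(f) \leq h(Z).
\end{equation}

An \emph{entropy-conjugacy} from $X$ to $Y$ is a conjugacy $\phi : X' \to Y'$ between invariant Borel sets with $h(X \setminus X') < h(X)$ and $h(Y \setminus Y') < h(Y)$.

Spaces of probability measures carry the weak$^*$ topology. For a finite partition $P$ of $X$ we write $P^m = \bigvee_{i=0}^{m-1} f^{-i}P$, and $H_\mu(P)$ is the Shannon entropy of $P$. See \cite{KaHa95} for the standard facts about measure-theoretic entropy, toral automorphisms and horseshoes used below.

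\section{General systems}
\label{sec:General}

The following theorem assumes nothing about $Y \setminus Y'$, and the set $E$ need not be invariant or measurable.

\begin{theorem}
\label{thm:Technical}
Let $(X,f)$ and $(Y,g)$ be systems, and let $\phi : X' \to Y'$ be a conjugacy between invariant Borel sets. Suppose that $h_0 = h(X)$ is positive and $b = h(X \setminus X')$ is finite. If $E \subset Y'$ and $a$ is a real number with $h(E) \leq a \leq h_0$, then
\[ h(\phi^{-1}(E)) \leq a + b - \frac{ab}{h_0}, \]
where the last term is read as $0$ if $h_0 = \infty$.
\end{theorem}

\begin{proof}
We may assume $E \neq \emptyset$. Put $\alpha_0 = 1 - a/h_0 \in [0,1]$, so that the claimed bound is
\[ t = a + \alpha_0 b. \]
Let $G = \{(x,\phi(x)) \;|\; x \in X'\}$, let $R$ be the closure of $G$ in $X \times Y$, and let $T = f \times g$. Since $T(G) \subset G$, also $T(R) \subset R$, so $(R,T)$ is a system. We begin with Salo's observation \cite[Claim~1]{Sa21}.

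\begin{claim}
\label{clm:Graph}
We have $R \setminus G \subset (X \setminus X') \times (Y \setminus Y')$.
\end{claim}

\begin{claimproof}
Let $(x_k,\phi(x_k)) \to (x,y)$. If $x \in X'$, continuity of $\phi$ gives $y = \phi(x)$. If $y \in Y'$, continuity of $\phi^{-1}$ gives $x = \phi^{-1}(y)$.
\end{claimproof}

In particular $G = R \cap (X \times Y')$ is Borel. Fix $\eps,\eta > 0$. For the next three claims, fix also a $T$-invariant probability measure $\lambda$ on $R$. Let $\mu$ be its marginal on $X$, and let $\alpha = \lambda(R \setminus G)$. If $\alpha > 0$, let $\mu'$ be the marginal on $X$ of the normalized restriction of $\lambda$ to $R \setminus G$.

\begin{claim}
\label{clm:Measures}
If $\alpha > 0$, then $\mu'$ is invariant and $h_{\mu'}(f) \leq b$. If moreover $h_0 < \infty$, then $h_\mu(f) \leq (1-\alpha)h_0 + \alpha b$.
\end{claim}

\begin{claimproof}
The sets $G \subset T^{-1}(G)$ have the same $\lambda$-measure, so the restrictions of $\lambda$ to $G$ and to $R \setminus G$ are both invariant. By Claim~\ref{clm:Graph}, $\mu'(X \setminus X') = 1$, and \eqref{eq:Bowen} gives $h_{\mu'}(f) \leq b$. The last statement follows because entropy is an affine function of the measure and never exceeds $h_0$.
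\end{claimproof}

We want to count the orbit segments whose statistics are close to $\lambda$. For $z \in R$, let $\Delta_n(z) = \frac1n \sum_{i=0}^{n-1} \delta_{T^i(z)}$. For a set $\U$ of probability measures on $R$ and a set $D \subset Y$, define
\[ S(\U,D,n) = \{x \in X \;|\; \exists y \in D: (x,y) \in R \text{ and } \Delta_n(x,y) \in \U\}. \]

Choose a finite Borel partition $P$ of $X$ whose atoms have diameter at most $\eps$ and $\mu$-null boundaries. The atoms of $P^m$ then have $\mu$-null boundaries and are $(m,\eps)$-small. Write $P^m(x)$ for the atom containing $x$. A \emph{predictor} of order $m$ is a continuous map $y \mapsto p_y$ from $Y$ to the strictly positive probability vectors indexed by $P^m$. Its \emph{cost} is
\[ \frac1m \int -\log p_y(P^m(x)) \, d\lambda(x,y). \]

\begin{claim}
\label{clm:Counting}
Suppose some predictor has cost less than $s$. Then there are an open neighborhood $\U$ of $\lambda$ and numbers $\delta > 0$ and $N$ such that, for all $n \geq N$ and all $(n,\delta)$-small $D \subset Y$, the set $S(\U,D,n)$ is covered by at most $\exp(ns)$ sets that are $(n,\eps)$-small. If the predictor is constant, this also holds for $D = Y$.
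\end{claim}

\begin{claimproof}
Let the predictor have order $m$, and pick $s_1 < s_2$ strictly between its cost and $s$. The integrand in the definition of the cost is bounded, and it is continuous at $\lambda$-almost every point. Its integral is therefore less than $ms_1$ for all measures in some open neighborhood $\U$ of $\lambda$. By uniform continuity, choose $\delta$ so that corresponding entries of $\log p_y$ and $\log p_{y'}$ differ by at most $m(s_2-s_1)$ whenever $d(y,y') \leq \delta$.

Let $D$ be nonempty and $(n,\delta)$-small, or let $D = Y$ if the predictor is constant. Fix $y_0 \in D$. Every $x \in S(\U,D,n)$ satisfies
\[ \sum_{i=0}^{n-1} -\log p_{g^i(y_0)}\big(P^m(f^i(x))\big) \leq nms_2. \]
Hence there is $0 \leq r < m$ such that the terms with index in $I_r = \{0 \leq i < n \;|\; i \equiv r \bmod m\}$ add up to at most $ns_2$. This says that the sequence $(P^m(f^i(x)))_{i \in I_r}$ has probability at least $\exp(-ns_2)$ for the product measure $\prod_{i \in I_r} p_{g^i(y_0)}$. That measure does not depend on $x$, so for each $r$ there are at most $\exp(ns_2)$ such sequences. The sequence and the atom $P^m(x)$ together determine $P^n(x)$. Thus $S(\U,D,n)$ meets at most $m|P|^m\exp(ns_2)$ atoms of $P^n$, and this is at most $\exp(ns)$ for large $n$.
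\end{claimproof}

There are now two ways to describe an orbit in $X$ cheaply. If it spends much of its time near the new part of $R$, its entropy is low to begin with. Otherwise, most of it can be read off from the corresponding orbit in $Y$.

\begin{claim}
\label{clm:Alternative}
At least one of the following holds:
\begin{enumerate}
\item[(i)] there is a constant predictor of cost less than $t + \eta$;
\item[(ii)] there is a predictor of cost less than $t - a + \eta$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Suppose first that $\alpha > \alpha_0$. Then $\alpha_0 < 1$, so $h_0$ is finite. Since $b \leq h_0$, Claim~\ref{clm:Measures} gives
\[ h_\mu(f) \leq (1-\alpha_0)h_0 + \alpha_0 b = t. \]
Choose $m$ with $H_\mu(P^m) < m(t+\eta)$. A strictly positive vector close enough to the distribution of $P^m$ under $\mu$ is a constant predictor as in (i).

Now suppose that $\alpha \leq \alpha_0$. Let $u$ be the uniform vector on $P^m$. Let $q$ be the distribution of $P^m$ under $\mu'$, or let $q = u$ if $\alpha = 0$. Define
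\[ p_y = \begin{cases}
\frac13\big(\delta_{P^m(\phi^{-1}(y))} + q + u\big) & \text{if } y \in Y', \\[2pt]
\frac13(2q + u) & \text{if } y \notin Y'.
\end{cases} \]
The number $p_y(P^m(x))$ is at least $1/3$ on $G$, and at least $q(P^m(x))/3$ on $R \setminus G$. So the cost of $p$ is at most
\[ \frac{\log 3 + \alpha H_{\mu'}(P^m)}{m}, \]
where the second term is absent if $\alpha = 0$. By Claim~\ref{clm:Measures}, for large $m$ this is less than $\alpha b + \eta \leq t - a + \eta$.

The map $p$ is only Borel. However, it takes values in the compact convex set of probability vectors with all entries at least $1/(3|P^m|)$. By the theorems of Lusin and Tietze, followed by the nearest point projection onto this set, $p$ is an almost everywhere limit (for the marginal of $\lambda$ on $Y$) of continuous maps into the same set. Their costs converge to that of $p$ by bounded convergence, which gives (ii).
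\end{claimproof}

We now let $\lambda$ vary. Claims~\ref{clm:Counting} and~\ref{clm:Alternative} give each invariant measure an open neighborhood, of type (i) or of type (ii). The set of invariant measures is compact, so finitely many of these neighborhoods $\U_1,\ldots,\U_k$ cover it. Let $\delta$ be the least of the corresponding numbers from Claim~\ref{clm:Counting}. Take $N$ so large that for all $n \geq N$ the $k$ covering bounds hold and
\[ \Delta_n(z) \in \U_1 \cup \dots \cup \U_k \quad \text{for all } z \in R. \]
The latter is possible because every limit of measures $\Delta_{n_j}(z_j)$ with $n_j \to \infty$ is invariant.

Since $h(E) \leq a$, we can cover $E$ by $(n_i,\delta)$-small sets $D_i$ with $n_i \geq N$ and $\sum_i \exp(-(a+\eta)n_i) \leq 1$. If $x \in \phi^{-1}(E)$, then $\phi(x) \in D_i$ for some $i$, and $\Delta_{n_i}(x,\phi(x)) \in \U_j$ for some $j$. Therefore $\phi^{-1}(E)$ is covered by
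\begin{itemize}
\item the sets $S(\U_j,Y,n)$ with $n \geq N$ and $\U_j$ of type (i), and
\item the sets $S(\U_j,D_i,n_i)$ with $\U_j$ of type (ii).
\end{itemize}
Cover each of these as in Claim~\ref{clm:Counting}, and give an $(n,\eps)$-small set the weight $\exp(-(t+3\eta)n)$. The total weight is at most
\[ k\sum_{n \geq N} \exp(-2\eta n) + k\sum_i \exp(-(a+2\eta)n_i) \leq k\sum_{n \geq N} \exp(-2\eta n) + k\exp(-\eta N), \]
which is at most $1$ for all large $N$. Thus $h(\phi^{-1}(E),\eps) \leq t + 3\eta$. As $\eps$ and $\eta$ were arbitrary, the theorem follows.
\end{proof}

The bound $t$ is strictly less than $h_0$ whenever $a$ and $b$ are. Indeed, $h_0 - t = (h_0-a)(h_0-b)/h_0$ if $h_0$ is finite, and $t = a+b$ is finite otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Reflexivity and symmetry are clear. Let $\phi : X' \to Y'$ be an entropy-conjugacy. We first recover Bowen's result that $h(X) = h(Y)$. If $h(Y) < h(X)$, then Theorem~\ref{thm:Technical} with $E = Y'$ gives $h(X') < h(X)$. This is impossible, as $h(X)$ is the larger of $h(X')$ and $h(X \setminus X')$. The opposite inequality is excluded by symmetry.

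Let $\psi : Y'' \to Z'$ be an entropy-conjugacy from $Y$ to a third system $Z$. Then $\psi \circ \phi$ is a conjugacy between the invariant Borel sets $X_0 = \phi^{-1}(Y' \cap Y'')$ and $Z_0 = \psi(Y' \cap Y'')$. We have
\[ X \setminus X_0 = (X \setminus X') \cup \phi^{-1}(Y' \setminus Y''). \]
Since $h(Y' \setminus Y'') < h(Y) = h(X)$, Theorem~\ref{thm:Technical} shows that the second set on the right has entropy less than $h(X)$. The first one does by assumption, so $h(X \setminus X_0) < h(X)$. The same argument for $\psi^{-1}$ gives $h(Z \setminus Z_0) < h(Z)$.
\end{proof}

The case $b = 0$ is worth noting. An entropy-conjugacy that discards only sets of entropy zero, for example countable sets, preserves the entropy of every subset of its domain.

\section{Anosov diffeomorphisms}
\label{sec:Anosov}

By theorems of Franks \cite{Fr70} and Newhouse \cite{Ne70}, an Anosov diffeomorphism of a closed connected manifold with one-dimensional stable bundle is topologically conjugate to a hyperbolic toral automorphism, whose stable space is then also one-dimensional. Theorem~\ref{thm:Anosov} therefore reduces to the following statement.

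\begin{theorem}
\label{thm:Toral}
Let $A$ and $B$ be hyperbolic automorphisms of $X = \T^k$ and $Y = \T^\ell$ with one-dimensional stable spaces. Every entropy-conjugacy $\phi : X' \to Y'$ is the restriction of an affine conjugacy from $X$ to $Y$, and has no other continuous extension.
\end{theorem}

\begin{proof}
Let $v$ and $w$ span the stable spaces, and let $\mu$ be Haar measure on $X$. The linear flows $x \mapsto x + tv$ and $y \mapsto y + tw$ are free and ergodic. Since the determinants are $\pm 1$, the stable eigenvalues have absolute values $\exp(-h(X))$ and $\exp(-h(Y))$, and these are equal by the previous section. So there is a single number $0 < \rho < 1$ with $A^2v = \rho v$ and $B^2w = \rho w$.

\begin{claim}
\label{clm:Leaves}
For almost every $x$, the whole line $x + \R v$ is contained in $X'$.
\end{claim}

\begin{claimproof}
Let $Z = X \setminus X'$, and use the flat metric on $X$. A segment $I \subset \R v$ of length $\eps$ is $(n,\eps)$-small for every $n$, so $h(Z+I,2\eps) \leq h(Z,\eps)$. Countably many such segments cover $\R v$, whence $h(Z + \R v) \leq h(Z) < h(X)$. The set $Z + \R v$ is analytic, thus measurable, and it is invariant under the flow. It is therefore null or conull. Since $h_\mu(A) = h(X)$, the second possibility is ruled out by \eqref{eq:Bowen}.
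\end{claimproof}

Let $X_0$ be the set of points $x$ that have a dense forward orbit and satisfy $x + \R v \subset X'$. It has full measure, and it is invariant under both $A$ and the flow.

\begin{claim}
\label{clm:LeafToLeaf}
For $x \in X_0$ we have $\phi(x+tv) = \phi(x) + c(x,t)w$, where $t \mapsto c(x,t)$ is a continuous and strictly monotone real function.
\end{claim}

\begin{claimproof}
Lift the continuous path $t \mapsto \phi(x+tv)$ to a path $p : \R \to \R^\ell$, and let $I$ be a compact interval containing $0$. Pick any $x_* \in X'$ and times $n_j \to \infty$ with $A^{n_j}x \to x_*$. The segments $A^{n_j}(x + Iv)$ lie in $X'$ and shrink to $x_*$. By continuity of $\phi$ at $x_*$, their images shrink to $\phi(x_*)$. These images are the projections to $Y$ of the sets $B^{n_j}p(I)$. Those sets are connected, so their diameters in $\R^\ell$ also tend to zero. Hence $p(t) - p(0)$ has no unstable component for $t \in I$, that is, $p(t) - p(0) = c(x,t)w$. The function $c(x,\cdot)$ is continuous, and it is injective because $\phi$ is.
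\end{claimproof}

As the flow on $Y$ is free, the formula in the claim determines $c$. It follows that $c$ is measurable, and that
\begin{equation}
\label{eq:Cocycle}
c(x,t+t') = c(x,t) + c(x+tv,t'), \qquad c(A^2x,\rho t) = \rho\, c(x,t).
\end{equation}
The direction of monotonicity is constant along the flow, thus constant almost everywhere. Replacing $w$ by $-w$ if necessary, we assume that $c(x,\cdot)$ is increasing for almost every $x$. The next step is the familiar argument that a self-similar cocycle equals its own average.

\begin{claim}
There is $\kappa \in \R$ such that for each $t > 0$ we have $c(x,t) = \kappa t$ for almost every $x$.
\end{claim}

\begin{claimproof}
Apply Birkhoff's theorem to the nonnegative function $c(\cdot,1)$ and the translation by $v$, allowing the limit to be infinite. Together with monotonicity, it shows that $c(x,\tau)/\tau$ has a limit in $[0,\infty]$ as $\tau \to \infty$, for almost every $x$. The limit is invariant under the flow, so it is a constant $\kappa$. By the second identity in \eqref{eq:Cocycle},
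\[ c(A^{2n}x,t) = \rho^n c(x,\rho^{-n}t) \longrightarrow \kappa t \quad \text{almost everywhere.} \]
Since $A$ preserves $\mu$, the left side has the same distribution for every $n$, namely that of the finite function $c(\cdot,t)$. So $\kappa$ is finite and $c(\cdot,t) = \kappa t$ almost everywhere.
\end{claimproof}

Consequently, for each character $\chi$ of $Y$, the function $\chi \circ \phi$ is an eigenfunction of the linear flow on $X$. Distinct characters of $X$ have distinct eigenvalues for this flow, by ergodicity. Comparing Fourier coefficients, we see that $\chi \circ \phi$ is almost everywhere a constant multiple of a character. Taking for $\chi$ the $\ell$ coordinate characters, we find an affine map $\Phi : X \to Y$ that equals $\phi$ almost everywhere.

Sets of full measure are dense and $\phi$ is continuous, so $\Phi = \phi$ on all of $X'$. In the same way $\phi^{-1}$ extends to an affine map $\Psi : Y \to X$. The identities $\Psi\Phi = \mathrm{id}$, $\Phi\Psi = \mathrm{id}$ and $\Phi A = B\Phi$ hold on dense sets, hence everywhere. Uniqueness follows from the density of $X'$.
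\end{proof}

\section{Counterexamples to stronger statements}
\label{sec:Examples}

We first check that the bound in Theorem~\ref{thm:Technical} cannot be lowered.

\begin{example}
\label{ex:Sharp}
Let $C \subsetneq \Sigma$ be finite alphabets with $|C| \geq 2$, and let $X = \Sigma^\Z$ with the shift map. Let $\pi : X \to Y$ be the quotient map that collapses $C^\Z$ to a single point. Its restriction to $X' = X \setminus C^\Z$ is an entropy-conjugacy, with $h_0 = \log|\Sigma|$ and $b = \log|C|$.

Fix $0 < \alpha < 1$. Cut $\N = \{0,1,\ldots\}$ into consecutive intervals of lengths $1,2,3,\ldots$, and let $J$ consist of the last $\lfloor \alpha k \rfloor$ positions of the $k$th interval, for all $k$. Then $J$ has density $\alpha$ and $0 \notin J$. Define
\[ F = \{x \in X \;|\; x_0 \notin C \text{ and } x_i \in C \text{ for all } i \in J\} \subset X'. \]
Put $a = (1-\alpha)h_0$ and $t = a + \alpha b = a + b - ab/h_0$. For small $\eps$, the uniform product measure on $F$ gives every $(n,\eps)$-small set mass at most $\exp(-nt+o(n))$. Hence $h(F) \geq t$.

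On the other hand, given $\delta > 0$ there is $L$ such that $d(\pi(x),\pi(x')) \leq \delta$ whenever $x$ and $x'$ agree on $[-L,L]$, and also whenever both use only symbols from $C$ there. So we obtain an $(n,\delta)$-small subset of $\pi(F)$ by fixing the symbols at those positions of $[-L,n+L]$ that are within distance $2L$ of $\Z \setminus J$. There are $(1-\alpha)n + o(n)$ such positions, which gives $h(\pi(F)) \leq a$. Thus the bound of Theorem~\ref{thm:Technical} is attained by $E = \pi(F)$. In particular $h(F) > h(\pi(F))$. \qee
\end{example}

One might expect continuity of $\phi^{-1}$ to suffice in Theorem~\ref{thm:Technical}, since that is the map applied to $E$. It does not.

\begin{example}
Let $X = X' = \{0,1\}^\Z$, and let $F$ be the set of points that have a leftmost symbol $1$, at position $k(x)$ say. Define $\iota : F \to [0,1]^\Z$ by $\iota(x)_i = x_i/(1+|i-k(x)|)$. Let $Y$ be the disjoint union of $X$ and the closure of $\iota(F)$, with the shift map. Let $\phi$ be the identity on $X \setminus F$ and $\iota$ on $F$, and let $Y' = \phi(X)$. Then $\phi$ is a shift-commuting Borel bijection onto $Y'$. Its inverse is continuous, because $k(x)$ is the only position at which $\iota(x)$ exceeds $1/2$. The points $\iota(x)$ with a given value of $k(x)$ converge uniformly to $0^\Z$ under the shift, so $h(\iota(F)) = 0$. Here $a = b = 0$, and yet $h(F) = \log 2$. \qee
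\end{example}

In Theorem~\ref{thm:Anosov}, sets of less than full entropy cannot be replaced by null sets.

\begin{example}
Let $A = \begin{psmallmatrix} 2 & 1 \\ 1 & 1 \end{psmallmatrix}$. The automorphisms $A$ and $-A$ of $\T^2$ have the same entropy, so they are conjugate after discarding null sets \cite{AdWe70,AdMa79}. They have one and five fixed points respectively, so by Theorem~\ref{thm:Anosov} they are not entropy-conjugate. Neither is entropy-conjugate to a subshift, since by the proof of Claim~\ref{clm:Leaves} the retained subset of the torus would contain an arc. In particular, the coding by a Markov partition does not give an entropy-conjugacy. \qee
\end{example}

Finally, the discarded sets must be allowed to grow under composition. Write $X \sim Y$ if the two systems are conjugate after discarding sets of entropy at most $\log 2$. We use both of our main theorems to show that this relation is not transitive.

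\begin{example}
\label{ex:Threshold}
Let $f$ be a hyperbolic automorphism of $X = \T^2$ with a closed invariant set $\Lambda$ conjugate to $\{0,1,2,3\}^\Z$. A high power of any hyperbolic automorphism will do. We identify $\Lambda$ with this full shift. Let $\pi : X \to Y$ collapse $\{0,1\}^\Z$ to a point, and let $g$ be the induced homeomorphism of $Y$. Clearly $X \sim Y$.

Take the set $F$ of Example~\ref{ex:Sharp} for $\Sigma = \{0,1,2\}$, $C = \{0,1\}$ and $\alpha = 1/2$. Let $K \subset \Lambda$ be the compact set obtained from $F$ by changing the symbol at position $-1$ to $3$, and let $E = \pi(K)$. The estimates of that example give
\[ h(K) \geq \tfrac12\log 6 > \log 2 > \tfrac12 \log 3 \geq h(E). \]
All the sets $g^j(E)$ with $j \neq 0$ lie in the compact set $Q = \pi(\{x \in \Lambda \;|\; x_{-1} \neq 3\})$, which is disjoint from $E$.

We now make a third system by blowing up the orbit of $E$. For $y \notin E$ let $\theta(y) = \sin(1/d(y,E))$. On $Y_1 = Y \setminus \bigcup_{j \in \Z} g^j(E)$ define
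\[ \iota(y) = \big(y,(\theta(g^j(y)))_{j \in \Z}\big) \in Y \times [-1,1]^\Z, \]
and let $Z$ be the closure of $\iota(Y_1)$, with the product of $g$ and the shift. The only point of $Z$ above $y \in Y_1$ is $\iota(y)$. Above $g^{-j}(E)$, every coordinate except the $j$th is given by $\theta$ at a point of $Q$, and $\theta$ is uniformly continuous on $Q$. So the part of $Z$ above $g^{-j}(E)$ has entropy at most $h(E)$, and $\iota$ shows that $Y \sim Z$. The uniform Bernoulli measure on $\Lambda$ gives measure zero to $\{0,1\}^\Z$ and to the orbit of $K$. Hence all three systems have entropy at least $\log 4$, and any conjugacy between two of them that witnesses $\sim$ is an entropy-conjugacy.

Suppose that $\chi : X_1 \to Z_1$ witnesses $X \sim Z$. By Theorem~\ref{thm:Main}, the composition $\pi^{-1}\iota^{-1}\chi$ is an entropy-conjugacy from $X$ to itself. By Theorem~\ref{thm:Toral} it is the restriction of a conjugacy $\Phi : X \to X$, and its domain $X_2 \subset X_1$ is dense by Claim~\ref{clm:Leaves}. On $X_2$, the $0$th real coordinate of $\chi$ is the function $\theta\pi\Phi$.

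Consider a disc around a point of $\Phi^{-1}(K)$. The disc is connected and $K$ is nowhere dense, so $d(\pi\Phi(\cdot),E)$ takes all sufficiently small positive values on it. Thus $\theta\pi\Phi$ is above $1/2$ on one nonempty open subset of the disc, and below $-1/2$ on another. Both subsets meet $X_2$, however small the disc is. Since $\chi$ is continuous, the center cannot belong to $X_1$. We conclude that $h(X \setminus X_1) \geq h(\Phi^{-1}(K)) > \log 2$, a contradiction. \qee
\end{example}

\section{Open problems}
\label{sec:Open}

Claims~\ref{clm:Leaves} and~\ref{clm:LeafToLeaf} adapt to any hyperbolic toral automorphism, and show that an entropy-conjugacy sends almost every stable leaf into a stable leaf. Dimension one is used afterwards, when monotonicity lets us apply the ergodic theorem without knowing that the cocycle is integrable.

\begin{question}
Are entropy-conjugate hyperbolic toral automorphisms always topologically conjugate? What if their characteristic polynomials are irreducible?
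\end{question}

As Bowen's entropy sees only forward time, we cannot pass to inverses here. The question is already open to us for automorphisms of $\T^3$ with two-dimensional stable space.

The last step in the proof of Theorem~\ref{thm:Toral} uses that the stable flow has enough eigenfunctions to separate points. This is not available on surfaces of higher genus.

\begin{question}
What are the entropy-conjugacy classes of pseudo-Anosov homeomorphisms?
\end{question}

By Theorem~\ref{thm:Technical}, conjugacy after discarding sets of entropy zero is transitive, while Example~\ref{ex:Threshold} shows that this fails for the threshold $\log 2$. The systems $Y$ and $Z$ in that example were built for the purpose, and they are not subshifts.

\begin{question}
Fix $c > 0$. Is conjugacy after discarding sets of entropy at most $c$ transitive among subshifts of entropy greater than $c$?
\end{question}

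\end{document}
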